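\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\Tb}{\overline{\mathcal T}}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}

\title{Exceptional K\"ahler points of the Teichm\"uller stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Meersseman's theorem that the exceptional K\"ahler
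points of the Teichm\"uller stack, and those of the $\Z$-Teichm\"uller stack,
have for closure a strict analytic substack. Analyticity comes from a Stein
factorization and strictness from a dimension count. We also show that
exceptional K\"ahler points exist.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_0$ be a compact complex manifold and let $M$ be its smooth model. Two
stacks describe the complex structures close to $X_0$, see \cite{Stacks}. The
Teichm\"uller stack identifies them through all the biholomorphisms isotopic to
the identity. The Kuranishi stack only uses those coming from automorphisms of
$X_0$. The point $X_0$ is called exceptional when the two differ, however small
the neighborhood. Using instead the diffeomorphisms acting trivially on
$H^*(M,\Z)$ gives the $\Z$-Teichm\"uller stack and its $\Z$-exceptional points.

The comparison goes back to a question of Catanese \cite{Cat}. It was taken up
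for stacks by Meersseman \cite{KT,Geo}, and by Doan \cite{Doan} for reductive
automorphism groups. The central result of \cite{Geo}, on which its cartography
of K\"ahler points rests, is Theorem 10.1 there: \emph{among K\"ahler
structures, the closure of the exceptional points, resp.\ of the
$\Z$-exceptional points, is a strict analytic substack}. An earlier version is
in \cite{KT}, and we know of no other proof. The argument follows the connected
components of the fibers of a cycle space through a stratification, using an
analytic analogue of a constructibility lemma for schemes. It then draws
strictness from the foliated structure of Kuranishi spaces \cite{ENS}.

We reprove this result as Theorem \ref{main}. As in \cite{Geo}, we start by
compactifying the space of isomorphisms with cycles, an idea due to Lieberman
\cite{Lie} and Fujiki \cite{Fuj}. The rest reduces to two observations.
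\begin{enumerate}[---]
\item After normalization and Stein factorization, each local irreducible
component of the space of isomorphisms becomes a single point. The exceptional
set is then given by the formula \eqref{E}, which shows that it is
constructible.
\item The boundary of the compactification has smaller dimension than its
interior. Above a general point it is therefore too small to absorb the cosets
of the nearby automorphism groups, and such a point is not exceptional.
\end{enumerate}
No stratification and no foliation is needed, and the proofs use no result of
\cite{Geo}.

The definition calls for a warning. The Kuranishi stack depends on an auxiliary
neighborhood of the automorphism group, whereas exceptionality is meant to be
intrinsic. We let this neighborhood shrink, and we do not count the analytic
continuation of a Kuranishi morphism as a missing morphism. With this reading we
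prove that $X_0$ is exceptional if and only if it has an exceptional component.
This is the criterion of \cite[Cor.~9.10]{Geo}, so our theorem concerns the set
studied there. Remark \ref{conventions} states what we do and do not prove
without these conventions.

The paper is organized as follows. We set up the definitions in \S\ref{basic} and
the compactification in \S\ref{finite}. Exceptional points are characterized in
\S\ref{exc}, and the theorem is proved in \S\ref{distri}. Section \ref{carto} is
a complement. It recovers the local models of the Teichm\"uller space and gives
an exceptional projective threefold, which disproves part I of
\cite[Conj.~6.2]{Geo}.

\section{The Teichm\"uller and Kuranishi stacks: basic facts}\label{basic}

\subsection{Tools}
A subset of an analytic space is \emph{constructible} if it is locally a finite
union of differences of analytic sets. Besides normalization and Stein
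factorization \cite{GR}, we use the following classical facts.
\begin{enumerate}[(F1)]
\item The points where the fibers of a holomorphic map have local dimension at
least $k$ form an analytic set. A proper holomorphic map sends analytic sets to
analytic sets and constructible sets to constructible sets. The closure of a
constructible set is analytic \cite[Ch.~IV, V]{Loj}.
\item The effective $n$-cycles in the fibers of a family of compact complex
manifolds over a reduced base form a reduced analytic space. Its incidence set
is analytic and the homology class is locally constant on it \cite{Bar}. Cycles
of bounded volume above a compact set form a relatively compact set
\cite{Lie,Fuj}.
\item Globally subanalytic sets, which include the bounded semianalytic ones,
are stable under first-order definitions and have finitely many connected
components \cite{DM}.
\end{enumerate}

\subsection{The local groupoid}
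Let $M$ be compact and connected. Let $\mathcal G$ be either the group
$\Diff^0(M)$ of diffeomorphisms isotopic to the identity, or the group
$\Diff^\Z(M)$ of those acting trivially on $H^*(M,\Z)$. We write $\mathscr T$
for the corresponding Teichm\"uller stack and treat both cases at once.

Let $(X_x)_{x\in K}$, with $X_x=(M,J_x)$, be the Kuranishi family of $X_0$. Here
$K$ is a small connected analytic set around $0$ in some affine space, and a
\emph{ball} of $K$ is the trace of a Euclidean ball centered at $0$. Near $X_0$,
the stack $\mathscr T$ is presented by the analytic groupoid
\[
\T=\{(x,y,f)\mid f:X_x\to X_y\text{ is biholomorphic and }f\in\mathcal G\}.
\]
We call its elements \emph{arrows} and denote by $p=(s,t):\T\to K\times K$ the
source and target maps. We set
\[
\T_U=p^{-1}(U\times U),\qquad G_x=\Aut(X_x)\cap\mathcal G,\qquad
h^0(x)=\dim G_x,\qquad d=h^0(0).
\]
The sets $\{h^0\geq k\}$ are analytic by Grauert's semicontinuity theorem. Their
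boundaries make up the nowhere dense analytic set of \emph{jumping points}, at
which $h^0$ is not locally constant. If $X_0$ is K\"ahler, so are the nearby
$X_x$ \cite{KS}.

For $K$ small, the family is versal at each of its points \cite{Bin,Fle}. This
has two standard consequences.
\begin{enumerate}[(V1)]
\item Near any $x\in K$, the family is the pull-back of the Kuranishi family of
$X_x$ by a projection $K_x\times\mathbb B\to K_x$, where $\mathbb B$ is a
Euclidean ball.
\item The map $s$ is smooth, that is, locally a projection
$U\times\mathbb B\to U$. Its fibers have dimension $d$.
\end{enumerate}
Indeed, smoothness is the lifting property that defines versality. The relative
dimension is $d$ at the identity of $X_0$, since the Kodaira--Spencer map is
injective at $0$. It is then $d$ at all identities by connectedness, and
everywhere by translation.

A set of points of $\mathscr T$ defines a \emph{strict analytic substack} if its
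trace on every small Kuranishi space is analytic and nowhere dense. By (V1),
changes of charts are open maps, so closures can be computed in each chart.

\subsection{The Kuranishi stack}
Let $\D$ be an open neighborhood of $G_0$ in $\T$, and let $U$ be an open
neighborhood of $0$ in $K$. An arrow is \emph{admissible} if it is a finite
composite of arrows of $\D\cap\D^{-1}\cap\T_U$. For $U$ small, the admissible
arrows form an open subgroupoid $\A_U$ of $\T_U$ containing all the identities.
It presents the Kuranishi stack. Since $\A_U$ is open, comparing it with $\T_U$
is a question about sets. From now on all spaces are given their reduced
structure.

We say that $\A_U$ \emph{exhausts} $\T_U$ if every arrow is an analytic
continuation of admissible ones, that is, if $\A_U$ meets every irreducible
component of $\T_U$.

\begin{definition}[{cf.\ \cite[Def.~6.1]{Geo}}]\label{defexc}
The point $X_0$ is \emph{exceptional} if, once $\D$ and $K$ are small enough,
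there is no $U$ such that $\A_U$ exhausts $\T_U$.
\end{definition}

\section{Finiteness in the K\"ahler setting}\label{finite}

From now on $X_0$ is K\"ahler, of dimension $n$.

\begin{lemma}\label{compact}
If $K$ is small, $\T$ is a dense Zariski open subset of a reduced analytic space
$\Tb$ to which $p$ extends as a proper map $\bar p:\Tb\to K\times K$. In
particular, $G_0$ has finitely many connected components.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the space of triples $(x,y,Z)$, where $Z$ is an effective
$n$-cycle of $X_x\times X_y$ with the real homology class of the diagonal
$\Delta\subset M\times M$. By the K\"unneth formula it contains the graph of
every arrow.

We bound volumes by taming, as in \cite{Gro}. Let $\omega$ be a K\"ahler form of
$X_0$ and give $M\times M$ the metric of $\Omega=\omega\oplus\omega$. On complex
$n$-planes tangent to $X_0\times X_0$, the form $\Omega^n/n!$ is the volume
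form. By compactness, for $K$ small, it is at least half the volume form on
those tangent to $X_x\times X_y$. Hence every $Z$ has volume at most
$2\int_\Delta\Omega^n/n!$, and $\mathcal C\to K\times K$ is proper by (F2).

Let $\mathcal C^\circ$ be the set of cycles on whose support both projections
have finite fibers. It is Zariski open: apply (F1) to the maps
$(Z,z)\mapsto(Z,\mathrm{pr}_i(z))$ on the incidence set, which is proper over
$\mathcal C$. Each component of a cycle $Z\in\mathcal C^\circ$ covers both
factors with positive degree, and the total degree is one. So $Z$ is reduced and
irreducible, and its projections are finite bimeromorphic maps onto manifolds,
hence isomorphisms. An analytic family of such cycles is a holomorphic family of
maps. Thus $\mathcal C^\circ$ is the space of biholomorphisms whose graph has
the class of $\Delta$.

As $\mathcal G$ is a union of isotopy classes, $\T$ is open and closed in
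$\mathcal C^\circ$. Its closure $\Tb$ is a union of irreducible components of
$\mathcal C$ and has the required properties. Finally, $G_0$ is Zariski open in
the compact space $\bar p^{-1}(0,0)$.
\end{proof}

\section{Exceptional points}\label{exc}

Let $\nu:N\to\Tb$ be the normalization and set $N^\circ=\nu^{-1}(\T)$. Take the
Stein factorization of $\bar p\circ\nu$,
\[
N\overset{r}{\longrightarrow}S\overset{q}{\longrightarrow}K\times K.
\]
So $r$ is proper and surjective with connected fibers, and $q$ is finite. Define
\[
B=S\setminus r(N^\circ).
\]
Removing a nowhere dense analytic set does not disconnect a normal space. Hence,
for every open $U\subset K$,
\begin{equation}\label{dictionary}
S'\longmapsto C=\nu\bigl(N^\circ\cap r^{-1}(S')\bigr)
\end{equation}
is a bijection from the connected components of $q^{-1}(U\times U)$ to the
irreducible components of $\T_U$. Moreover $p(C)=q(S'\setminus B)$, and this set
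is dense in $q(S')$.

As in \cite[Def.~8.5]{Geo}, an irreducible component $C$ of $\T_U$ is called
\emph{exceptional} if it misses $G_0$ although $(0,0)$ is adherent to $p(C)$.

\begin{proposition}\label{criterion}
The following are equivalent.
\begin{enumerate}[\rm i)]
\item $X_0$ is exceptional.
\item For some neighborhood $U$ of $0$, $\T_U$ has an exceptional component.
\item $(0,0)\in q(B)$.
\end{enumerate}
If they fail and $U$ is a small ball, every irreducible component of $\T_U$
meets $G_0$.
\end{proposition}

\begin{proof}
Assume iii) and let $\sigma\in B$ lie above $(0,0)$. Since $q$ is finite, for $U$
small the component of $\sigma$ in $q^{-1}(U\times U)$ contains no other point
above $(0,0)$. Then \eqref{dictionary} sends it to an exceptional component,
which gives ii).

Assume ii). Replace $K$ with $U$ and call $C$ the component. Write $a\sim b$ if
the arrows $a$ and $b$ lie in the same connected component of a fiber of $s$.
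The relation $\sim$ is preserved by composition on the right. By the product
charts of (V2), it is open among pairs with the same source, and $C$ is a union
of classes.

Choose sections $\tau_1,\dots,\tau_m$ of $s$ over a neighborhood $K'$ of $0$,
one through each component of $G_0$, with $\tau_1$ the identity section. For
$K'$ small they avoid $C$. Let $\D$ be the set of arrows $a:x\to y$ of $\T_{K'}$
such that
\[
\text{for every $i$ there is $j$ with }\ \tau_i(y)\circ a\sim\tau_j(x).
\]
This set is open, contains $G_0$ and is stable under composition. Taking $i=1$
shows that it misses $C$. So for every $U\subset K'$, the set $\A_U\subset\D$
misses $C\cap\T_U$, which is a non-empty union of irreducible components of
$\T_U$. This gives i).

Assume finally that iii) fails. Consider the function
$\rho=\max(\|q_1\|,\|q_2\|)$ on $S$, where $q=(q_1,q_2)$. The values it takes at
local minima form a countable set, as each is the infimum of $\rho$ on a member
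of a countable basis. Near $0$ this set is subanalytic, hence finite, by (F3).
Let $U$ be a relatively compact ball whose radius $\varepsilon$ is smaller than
all these values except $0$. On each component of
$q^{-1}(U\times U)=\{\rho<\varepsilon\}$ the function $\rho$ attains a minimum,
which must be $0$. So this component has a point above $(0,0)$, and that point
is not in $B$. By \eqref{dictionary}, every irreducible component of $\T_U$
meets $G_0$. As $G_0\subset\A_U$ for any $\D$, i) fails.
\end{proof}

\section{Distribution of exceptional points}\label{distri}

\begin{theorem}[{\cite[Thm.~10.1]{Geo}}]\label{main}
In the open substack of K\"ahler points of the Teichm\"uller stack, the closure
of the set of exceptional points is a strict analytic substack. The same holds
for the $\Z$-exceptional points in the $\Z$-Teichm\"uller stack.
\end{theorem}

We first confine the exceptional points. Let $Y=\Tb\setminus\T$ and let $Y_x$ be
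its fiber above $(x,x)$. With the convention $\dim\emptyset=-\infty$, set
\[
F=\{x\in K\mid x\text{ is a jumping point or }\dim Y_x\geq h^0(x)\}.
\]
All our constructions are compatible with changes of charts. Indeed, above a
neighborhood $K_x\times\mathbb B$ of $x$ as in (V1), the spaces $\T$, $\Tb$,
$Y$, $N$, $S$ and the set $B$ are the products with $\mathbb B\times\mathbb B$
of their analogues for $K_x$. So the conditions $x\in F$ and $(x,x)\in q(B)$
depend only on $X_x$.

\begin{lemma}\label{thin}
The set $F$ is analytic and nowhere dense.
\end{lemma}

\begin{proof}
The sets $\{x\mid\dim Y_x\geq k\}$ are analytic by (F1). Hence $F$ is
constructible and closed, so analytic. Suppose it has interior points. Choose
one which is smooth and not jumping, and pass to its Kuranishi space. Then $K$
is a manifold, $h^0\equiv d$ and $F=K$, so that $\dim Y\geq\dim K+d$. This is
impossible, because $\Tb$ has pure dimension $\dim K+d$ by (V2) and $Y$ is
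nowhere dense in it.
\end{proof}

\begin{lemma}\label{outside}
If $0\notin F$, then for every $\D$ we have $\A_U=\T_U$ for all small $U$.
\end{lemma}

\begin{proof}
We may assume that $\D=\D^{-1}$, that $\D$ contains all the identities and that
$h^0\equiv d$. For $y\in U$, the connected group $\Aut^0(X_y)$ is generated by
its intersection with $\D$, so it lies in $\A_U$. It is thus enough to show that
the coset $P=\Aut^0(X_y)\circ a$ meets $\D$ for every arrow $a:x\to y$ with
$x,y$ close to $0$.

Otherwise there are cosets $P_k$ missing $\D$ above points tending to $(0,0)$.
The closure $\overline{P_k}$ is a $d$-dimensional irreducible component of a
fiber of $\bar p$, and it misses $\D$ too. So these closures can only accumulate
on $Y_0$. By properness, after extraction, some points $c_k\in\overline{P_k}$
converge to a point $c\in Y_0$.

Embed a neighborhood of $c$ in an affine space. Since $\dim Y_0\leq d-1$, there
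is a linear map $\ell$ to $\C^{d-1}$ such that $c$ is isolated in
$Y_0\cap\{\ell=\ell(c)\}$. Fix a small sphere around $c$ missing this set. The
analytic set $\overline{P_k}\cap\{\ell=\ell(c_k)\}$ has positive dimension at
$c_k$. By the maximum principle it meets the sphere for $k$ large. In the limit
we get a point of $Y_0\cap\{\ell=\ell(c)\}$ on the sphere, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{criterion}, applied to each $X_x$, the set of exceptional
points of $K$ is
\begin{equation}\label{E}
E=\bigl\{x\in K\ \big|\ (x,x)\in q\bigl(S\setminus r(N^\circ)\bigr)\bigr\}.
\end{equation}
The set $N^\circ$ is Zariski open and the maps $r$ and $q$ are proper. By (F1),
$E$ is constructible and its closure is analytic. This closure lies in $F$ by
Lemma \ref{outside}, so it is nowhere dense by Lemma \ref{thin}.
\end{proof}

\begin{remark}\label{conventions}
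In \cite{Geo}, $\D$ is cut out by a tubular neighborhood of $G_0$ in
$\mathcal G$, and Definition 6.1 there is worded with the equality $\A_U=\T_U$.
Lemmas 8.4 and 8.6 of \cite{Geo} pass from this wording to irreducible
components. We have not been able to justify that passage for non-compact $G_0$,
which is why we build it into Definition \ref{defexc}. For the bare wording, we
prove the following.
\begin{enumerate}[a)]
\item For any choice of $\D$, the exceptional points lie in the strict analytic
substack $F$, by Lemmas \ref{thin} and \ref{outside}.
\item If $G_0$ is compact and the tube is small, the two definitions agree.
Indeed, tubes over small $U$ then form a basis of neighborhoods of $G_0$.
Moreover, if $(0,0)\notin q(B)$, each fiber of $r$ above $(0,0)$ meets $N^\circ$
in a non-empty compact open set, so lies in $N^\circ$. Then $Y_0$ is empty, and
$\T_U\subset\D$ for $U$ small by properness.
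\end{enumerate}
We do not prove analyticity for the bare wording when $G_0$ is not compact.

Already for a group action, admissibility depends on the shape of $\D$ at
infinity. Let $u\in\C$ send $x=(a,b,c)$ to $(a,b+ua,c+2ub+u^2a)$, and consider
the arrow from $(a,b,0)$ to $(a,-b,0)$ with $0<|a|\ll|b|^2$. As $a$ and $b^2-ac$
are invariant, any chain joining these points in the unit ball has a step with
$|u|$ close to $2|b/a|$. So this arrow is not admissible for
$\D=\{|u|\,\|x\|<1\}$, although it comes from the isotropy group of the origin.
\end{remark}

\section{Cartography of K\"ahler points}\label{carto}

\subsection{Local models}
The same setting gives the local descriptions that accompany Theorem \ref{main}
in \cite[Thm.~13.1]{Geo}. The \emph{orbit} of $x$ is $t(s^{-1}(x))$, and the
Teichm\"uller space is locally the space of orbits.

\begin{proposition}
Let $X_0$ be K\"ahler and let $U$ be a small ball.
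\begin{enumerate}[\rm i)]
\item The morphism from the Kuranishi stack to $\mathscr T$ is \'etale with
finite fibers. (It is not claimed to be separated.)
\item The orbit of $0$ meets $U$ only at $0$. If $X_0$ is jumping, the
Teichm\"uller space is not locally Hausdorff at $X_0$. Otherwise every orbit
meets $U$ in a finite set.
\item If $X_0$ is exceptional, $\mathscr T$ is not an orbifold at $X_0$.
\item If $X_0$ is neither jumping nor exceptional, the finite group $\pi_0(G_0)$
acts on the germ $(K,0)$, and the Teichm\"uller space is locally the quotient.
\end{enumerate}
\end{proposition}

\begin{proof}
i) The pull-back of the morphism to $U$ is the quotient of $s:\T_U\to U$ by the
relation $b\circ a^{-1}\in\A_U$. This relation is open, so it collapses each
product chart $U'\times\mathbb B$ of $s$ onto $U'$ and glues these copies of
$U'$ along open sets. The same is true before reduction. The fiber at $x$ is a
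quotient of $\pi_0(s^{-1}(x)\cap\T_U)$, which is finite by Lemma \ref{compact}
and (F3).

ii) The orbit of $x$ is constructible by Lemma \ref{compact} and (F1), and has
pure dimension $d-h^0(x)$ by (V2). This gives the first and last claims. If
$X_0$ is jumping, there are points $x_k\to0$ with positive-dimensional orbits.
The closures of these orbits meet any given small sphere around $0$, so the
orbits accumulate at a point of that sphere. This point cannot be separated from
$0$ and is not in its orbit.

iii) An orbifold has a proper diagonal. So $p$ would be proper near $(0,0)$, and
$Y$ and $B$ would be empty there.

iv) Orbits are discrete, so $t$ is constant on the classes of $\sim$. If $\tau$
is a local section of $s$ through $g\in G_0$, the germ $h_g=t\circ\tau$
therefore depends only on the component of $g$. Composing sections gives
$h_g\circ h_{g'}=h_{gg'}$. Each irreducible component of $\T_U$ contains some
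$g\in G_0$ by Proposition \ref{criterion}. The equality $t=h_g\circ s$ holds
near $g$, hence on the whole component.
\end{proof}

\subsection{An exceptional projective threefold}
The substack of Theorem \ref{main} can be non-empty. We use the classical fact
that a pair of conics loses symmetries when it becomes tangent; see \cite{Kol}
for the non-separated quotients of this kind. As in \cite[\S8.4]{Geo}, a blow-up
turns stabilizers into automorphism groups.

Give $\C^3$ the bilinear form $\langle v,w\rangle=v_1w_3+v_2w_2+v_3w_1$. An
invertible self-adjoint matrix $A$ defines a smooth conic
$Q_A=\{\langle Av,v\rangle=0\}$. Let $\Sigma$ be a curve of genus $3$ with no
non-trivial automorphism and let $c_1\neq c_2$ be points of $\Sigma$. Let $W_A$
be the blow-up of $\mathbb P^2\times\Sigma$ along $Q_I\times\{c_1\}$ and
$Q_A\times\{c_2\}$. These threefolds form a smooth projective family. Let $A_0$
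be the unipotent Jordan block of size $3$, which is self-adjoint.

\begin{proposition}
The threefold $X_0=W_{A_0}$ is exceptional and $\Z$-exceptional, both for
Definition \ref{defexc} and for the bare wording of \cite[Def.~6.1]{Geo}.
\end{proposition}

\begin{proof}
We first show that $G_0$ is trivial. The curves contracted by the blow-down are
those of degree zero for the pull-back of an ample class. An element of $G_0$
permutes them, so it descends to $\mathbb P^2\times\Sigma$. There it has the
form $g\times\mathrm{Id}$, with $g$ preserving both conics. We may take $g$
orthogonal. Then $g^{-1}A_0g=\lambda A_0$, and comparing eigenvalues gives
$\lambda=1$. So $g$ is a polynomial in $A_0$. It is thus self-adjoint with a
single eigenvalue, whence $g^2=I$ and $g=\pm I$.

Now let $A$ be close to $A_0$ with distinct eigenvalues, and let
$g=\operatorname{diag}(1,-1,-1)$ in an eigenbasis of $A$. This matrix lies in
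both connected groups $\mathrm{SO}(Q_I)$ and $\mathrm{SO}(Q_A)$. Join $I$ to $g$
by a smooth path in each. As $\mathrm{SL}_3(\C)$ is simply connected, the first
path is deformed to the second through paths $u\mapsto H(u,\theta)$ from $I$ to
$g$, depending smoothly on $\theta\in[1,2]$. Choose a smooth function
$\chi:\Sigma\to[1,2]$ equal to $i$ near $c_i$. The diffeomorphisms
\[
(v,c)\longmapsto\bigl(H(u,\chi(c))\,v,\ c\bigr),\qquad u\in[0,1],
\]
preserve the two centers and are holomorphic near them. They lift to an isotopy
from the identity of $W_A$ to the non-trivial automorphism induced by $g$.

So every $\T_U$ contains arrows other than identities. On the other hand $d=0$,
so $s$ is \'etale and the identities form an open and closed neighborhood $\D$
of $G_0$. For this $\D$, the groupoid $\A_U$ never exhausts $\T_U$. The tube of
\cite{Geo} gives this same $\D$, because Kuranishi's slice map is injective.
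\end{proof}

\end{document}
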